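\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\be}{\bm{e}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Taylor's swimming sheet at finite amplitude]{Summability and large amplitude behavior of Taylor's swimming sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Taylor's model of an inextensible sheet which swims through a Stokes fluid by passing a traveling wave of amplitude $\e$. We (1) prove that the swimming speed is holomorphic in the region $\Re\e^2>-\frac12$, so that the Euler transform of Taylor's 1951 series converges at every amplitude, as Sauzade, Elfring, and Lauga inferred from numerical evidence, and (2) determine the swimming speed as $\e\to\infty$. It grows linearly, with an explicit constant, so Taylor's sinusoidal sheet eventually swims faster than its own wave. We also construct inextensible sheets which swim in the direction of the wave, and conclude that the ratio of swimming speed to wave speed can be any real number.
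\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction}

We consider an infinite inextensible sheet, immersed in a Stokes fluid, along which a periodic wave of bending travels at unit speed. Taylor \cite{taylor} introduced this model to explain how a flagellum can propel itself without inertia, and it remains a basic example in the theory of microswimming \cite{childress,laugapowers}. For the wave $y=\e\sin(x-t)$, he found that the sheet moves against the wave with speed
\begin{equation}\label{taylor}
U=\tfrac12\e^2-\tfrac{19}{32}\e^4+\cdots\,.
\end{equation}
Beyond small $\e$, what is known about $U$ comes from extending the series \cite{drummond,SEL} or from boundary integral computations \cite{SEL,MJL}. This paper gives a rigorous theory at finite and large amplitude.

\emph{Aim 1: Summation of Taylor's series.}
Sauzade, Elfring, and Lauga \cite{SEL} computed \eqref{taylor} to order $\e^{1000}$. They found that the series diverges for $\e\gtrsim0.9565$, because of an apparent pole at $\e^2=-a$ with $a\approx0.9149$. They then applied an Euler transformation \cite{vandyke}, re-expanding in powers of $\e^2/(\e^2+a)$, and concluded from a ratio plot of the new coefficients that the transformed series converges for all amplitudes. To our knowledge this has not been proved.

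The assertion amounts to the absence of singularities of $U$ in the half-plane $\Re\e^2>-a/2$. The usual method for analytic dependence on a boundary is a change of variables to a fixed domain (see \cite{BR,NR} for the Helmholtz and Laplace equations and \cite{GVG} for swimmers near a rough wall). For real base amplitudes, it yields only some complex neighborhood of the real axis. The energy form of the problem is coercive for $\Re\e^2>0$, which is not enough either. We prove that there are no singularities in the larger half-plane $\Re\e^2>-\frac12$, for every smooth waveform of slope at most one. The main tool is a Fourier multiplier whose kernel is supported in a cone which fits inside the fluid domain. Changing both the unknown and the test function by means of this multiplier restores coercivity.

\emph{Aim 2: Swimming at large amplitude.}
In the classical approximations, an undulating swimmer moves against its wave and no faster than its wave. This is the case for small amplitudes \cite{taylor}, in resistive force theory \cite{GH}, and in the lubrication limit near walls \cite{katz}. The direction can be reversed if the sheet carries waves of stretching \cite{blake}, but inextensibility excludes these.

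We show that both rules fail in the full Stokes equations. For Taylor's sinusoid, and for any waveform with a single nondegenerate highest crest, $U$ grows linearly in $\e$, at a rate given by a universal constant times the total variation of the waveform. The constant comes from shear flow over a row of parallel blades. This flow was studied by Hocking \cite{hocking} and by Luchini, Manzo, and Pozzi \cite{LMP} in order to compute the slip length of a deeply grooved wall. In the opposite direction, we show that a sheet which carries a small packet of tight folds swims along with the wave, and can do so arbitrarily fast.

\subsection{Setup and statement of results}
We scale the wavelength to $2\pi$ and write $\T=\R/2\pi\mathbb Z$. The sheet has the shape $y=h(x-t)$, where $h:\T\to\R$ is smooth. In the frame of the wave, it is the fixed curve $\Gamma_h=\{y=h(x)\}$, and the fluid above it occupies $\Omega_h=\{y>h(x)\}\subset\T\times\R$. The unit tangent and normal are
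\[
\be_{\rm t}=\frac{(1,h')}{\sqrt{1+h'^2}}\,,\qquad \be_{\rm n}=\frac{(-h',1)}{\sqrt{1+h'^2}}\,.
\]
Since the sheet is inextensible, its material slides along $\Gamma_h$ at a constant speed, covering one wavelength per period. Its velocity is therefore $-Q\be_{\rm t}$, where
\[
Q[h]=\frac1{2\pi}\int_\T\sqrt{1+h'^2}\,dx\,.
\]
The fluid velocity is $-Q(\psi_y,-\psi_x)$, where the stream function $\psi$ satisfies
\begin{equation}\label{sheet}
\Delta^2\psi=0\ \text{ in }\Omega_h\,,\qquad \psi=0\,,\ \ \nabla\psi=\be_{\rm n}\ \text{ on }\Gamma_h\,,\qquad \nabla^2\psi\in L^2(\Omega_h)\,.
\end{equation}
The last condition says that the dissipation per wavelength is finite, and implies that the sheet exerts no net horizontal force. We define
\begin{equation}\label{speed}
S[h]=\lim_{y\to\infty}\psi_y\,,\qquad U[h]=1-Q[h]\,S[h]\,.
\end{equation}
Adding $\be_x$ to all velocities recovers Taylor's formulation (see \cite[Section II]{SEL}), in which the sheet swims with velocity $-U\be_x$ relative to the distant fluid. Thus $U>0$ means swimming against the wave, and $U>1$ means swimming faster than the wave.

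Note that $S$ and $Q$ are unchanged by translating the curve and by the reflection $x\mapsto-x$. The fluid below the sheet gives the speed $U[-h]$. We call $h$ \emph{balanced} if $-h$ is a translate of $h$ or of $h(-\,\cdot)$, in which case the two sides give the same speed. Every odd function, and in particular Taylor's sinusoid, is balanced.

We first fix a waveform $f$ and vary its amplitude. The bound on $f'$ below is only a normalization.

\begin{theorem}[Summability at every amplitude]\label{thm:sum}
Let $f\in C^\infty(\T)$ satisfy $|f'|\le1$. Then $\e\mapsto U[\e f]$ extends from $\R$ to a holomorphic function on
\[
\mc D=\big\{\e\in\mathbb C\,:\,\Re\e^2>-\tfrac12\big\}\,.
\]
In particular, Taylor's series converges for $|\e|<1/\sqrt2$.

Suppose in addition that $f$ is balanced, and write the series as $\sum_{j\ge1}U_j\e^{2j}$. Then for each $0<a\le1$ and \emph{every} $\e\in\R$,
\begin{equation}\label{euler}
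U[\e f]=\sum_{k=1}^\infty d_k\bigg(\frac{\e^2}{\e^2+a}\bigg)^k\,,\qquad d_k=\sum_{j=1}^k\binom{k-1}{j-1}a^jU_j\,,
\end{equation}
and the series converges absolutely. If $a<1$, then $|d_k|\le C(f,a)\,k^6$.
\end{theorem}

Taking $f=\sin x$ and $a\approx0.9149$ proves the assertion of \cite{SEL}. We prove Theorem \ref{thm:sum} in Section \ref{sec:sum}.

To describe the sum at large amplitude, we define
\begin{equation}\label{kernel}
K(k)=\frac{2\sinh^2k}{k(\sinh k\cosh k+k)}\,,\qquad K_+(p)=\exp\bigg(\frac p\pi\int_0^\infty\frac{\log K(k)}{p^2+k^2}\,dk\bigg)\,,\quad \Re p>0\,,
\end{equation}
along with the constant
\begin{equation}\label{Lambda}
\Lambda=\sum_{n=1}^\infty\frac{K_+(n\pi)}{n\pi}+\frac1\pi\int_0^\infty\frac{\log K(k)}{k^2}\,dk\,.
\end{equation}

\begin{theorem}[Large amplitude swimming]\label{thm:large}
The constant \eqref{Lambda} satisfies $0.31<\Lambda<0.51$. Suppose that $f\in C^\infty(\T)$ attains its maximum at exactly one point, and that $f''<0$ there. Then, as $\e\to\infty$,
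\begin{equation}\label{Slimit}
S[\e f]=-\Lambda+O\big(\e^{-1/4}\log^2\e\big)\,,
\end{equation}
and consequently
\begin{equation}\label{Ulimit}
U[\e f]=\frac{\Lambda\,\e}{2\pi}\int_\T|f'|\,dx+O\big(\e^{3/4}\log^2\e\big)\,.
\end{equation}
\end{theorem}

The proof occupies Section \ref{sec:large}, apart from the bounds on $\Lambda$, which are in Appendix \ref{app}. Since $\int_\T|\cos x|\,dx=4$, we obtain:

\begin{corollary}[Taylor's sheet outruns its wave]\label{cor}
We have $U[\e\sin x]\sim\frac{2\Lambda}{\pi}\e$ as $\e\to\infty$. In particular, $U[\e\sin x]>1$ for all sufficiently large $\e$.
\end{corollary}

Finally, the direction of swimming depends on the waveform.

\begin{theorem}[Swimming with the wave]\label{thm:reverse}
There exist smooth odd functions $h_N:\T\to\R$ such that, as $N\to\infty$,
\[
\max|h_N|\to0\,,\qquad Q[h_N]\to\infty\,,\qquad U[h_N]/Q[h_N]\to-1\,.
\]
Moreover, every real number is equal to $U[h]$ for some smooth odd $h$.
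\end{theorem}

Theorem \ref{thm:reverse} is proved in Section \ref{sec:reverse}, which also collects some observations on the three results.

\section{Analytic continuation: every waveform, every amplitude}\label{sec:sum}

\subsection{Preliminaries}
Throughout, $\chi:\R\to[0,1]$ is a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We write $\overline u(y)$ for the mean of $u$ in $x$, and $\widehat u(\xi,\eta)$, $(\xi,\eta)\in\mathbb Z\times\R$, for the unitary Fourier transform on $\T\times\R$. Let
\[
\mc H_h=\big\{u\in H^2_{\rm loc}(\T\times\R)\,:\,\nabla^2u\in L^2,\ \ u=0\text{ below }\Gamma_h\big\}\,.
\]
If $u\in\mc H_h$, then $u-\overline u\in H^2(\T\times\R)$ by Poincar\'e's inequality in $x$. Hence $\norm{\nabla^2u}_{L^2}=\norm{\Delta u}_{L^2}$. With this norm, $\mc H_h$ is a Hilbert space, and the norm controls the $H^2$ norm on bounded sets.

By a \emph{lift} we mean a smooth function $\varphi$ on $\overline{\Omega_h}$, of bounded support, with $\varphi=0$ and $\nabla\varphi=\be_{\rm n}$ on $\Gamma_h$. One example is
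\begin{equation}\label{lift0}
\varphi_0=(1+h'^2)^{-1/2}\,(y-h)\,\chi(|y-h|)\,.
\end{equation}
The unique solution of \eqref{sheet} is characterized by
\begin{equation}\label{weak}
\psi\in\varphi_0+\mc H_h\,,\qquad\int_{\Omega_h}\Delta\psi\,\Delta v=0\quad\text{for all }v\in\mc H_h\,,
\end{equation}
and it is smooth up to $\Gamma_h$. For $y>\max h$, separation of variables shows that $\overline\psi$ is affine with slope $S[h]$, and that $\psi-\overline\psi$ decays exponentially along with its derivatives.

We will need the following standard fact.

\begin{lemma}[Small amplitudes]\label{lem:small}
The function $\e\mapsto S[\e f]$ is real analytic near $\e=0$.
\end{lemma}

\begin{proof}
For small $|\e|$, the map $(x,y)\mapsto(x,y+\e f(x)\chi(y))$ takes $\Omega_0$ diffeomorphically onto $\Omega_{\e f}$, and is the identity for $y\ge2$. It turns \eqref{weak} into a variational problem on the fixed space $\mc H_0$, with lift $(1+\e^2f'^2)^{-1/2}y\chi(y)$. The coefficients of the new bilinear form are analytic in $\e$ and are independent of $\e$ for $y\ge2$. At $\e=0$, the form is the inner product of $\mc H_0$. By a Neumann series, the solution is analytic in $\e$, and hence so is $S=\overline\psi(4)-\overline\psi(3)$.
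\end{proof}

By elliptic regularity, the solution is also analytic in $\e$ in every $C^k$ norm near the boundary. Its $\e$-derivatives at $\e=0$ therefore solve Taylor's hierarchy of problems, and the power series of $U[\e f]$ is the one computed in \cite{taylor,drummond,SEL}.

\subsection{A multiplier which preserves the fluid domain}
For $\xi\in\mathbb Z$ and $\Re s>0$, we use the principal square root to define
\[
m=s+\sqrt{s^2+\xi^2}\,,\qquad Z=-\frac{\xi^2}{m^2}\,.
\]
Then $\Re m>0$ and
\begin{equation}\label{jouk}
2s=m-\frac{\xi^2}m=m(1+Z)\,.
\end{equation}
Taking real parts gives $|m|>|\xi|$, so that $|Z|<1$. Unless stated otherwise, $m$ and $Z$ will denote the boundary values at $s=i\eta$. These satisfy
\begin{equation}\label{cases}
\begin{aligned}
&|m|=|\xi|\,,\quad |Z|=1&&\text{if }0\le|\eta|\le|\xi|\,,\ \xi\ne0\,,\\
&m=i\,{\rm sgn}(\eta)\big(|\eta|+\sqrt{\eta^2-\xi^2}\big)\,,\quad 0\le Z<1&&\text{if }|\eta|>|\xi|\,.
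\end{aligned}
\end{equation}
In both cases,
\begin{equation}\label{msize}
\tfrac12(\xi^2+\eta^2)\le|m|^2\le4(\xi^2+\eta^2)\,.
\end{equation}
Since the symbol $Z$ vanishes for $\xi=0$, we may define $Zu$ for $u\in\mc H_g$ by applying the Fourier multiplier $Z$ to $u-\overline u$. The result has zero mean in $x$.

\begin{lemma}[Support property]\label{lem:support}
If $g\in C^\infty(\T)$ and $|g'|\le1$, then $Z$ maps $\mc H_g$ into itself, with norm at most $1$.
\end{lemma}

\begin{proof}
The norm bound follows from $|Z|\le1$, so it remains to show that $Zu$ vanishes below $\Gamma_g$. For $\sigma>0$ and $w\in L^2(\T\times\R)$, let
\[
M_\sigma w(x,y)=\frac1\pi\int_0^\pi\!\!\int_0^\infty e^{-\sigma r}\,w(x-r\cos\phi,\,y-r)\,\sin^2\phi\,dr\,d\phi\,.
\]
If $y<g(x)$, then $y-r<g(x-r\cos\phi)$. Thus $M_\sigma$ preserves the property of vanishing below $\Gamma_g$. With $s=\sigma+i\eta$, the symbol of $M_\sigma$ is the Stieltjes transform of the semicircle law:
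\[
\frac1\pi\int_0^\pi\frac{\sin^2\phi}{s+i\xi\cos\phi}\,d\phi=\frac1{s+\sqrt{s^2+\xi^2}}\,.
\]
Hence $M_\sigma^2u_{xx}$ vanishes below $\Gamma_g$, and its Fourier transform is that of $u-\overline u$ multiplied by the value of $Z$ at $s=\sigma+i\eta$. By dominated convergence, $M_\sigma^2u_{xx}\to Zu$ in $H^2$ as $\sigma\to0$.
\end{proof}

The next lemma explains the choice of $Z$. For $\Re\rho>0$ and $0\le r\le1$, we set
\[
b_\rho(r)=\frac{r+\rho}{1+\rho r}\,.
\]

\begin{lemma}[Factorization]\label{lem:factor}
\leavevmode
\begin{enumerate}
\item If $0<\rho<1$ and $\rho+\rho^{-1}=2+4\delta$, then
\begin{equation}\label{factor}
\delta\xi^2+\eta^2=\frac{|m|^2}{4\rho}\,b_\rho(|Z|)\,|1+\rho Z|^2\,.
\end{equation}
\item If $\Re\rho>0$ and $\vartheta=\arg\rho$, then
\begin{equation}\label{sector}
\Re\big(e^{-i\vartheta}b_\rho(r)^2\big)\ge|b_\rho(r)|^2\cos\vartheta>0\,,\qquad0\le r\le1\,.
\end{equation}
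\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{jouk}, we have $\eta^2=-\frac14m^2(1+Z)^2$, while $\xi^2=-m^2Z$. Therefore
\[
\delta\xi^2+\eta^2=-\frac{m^2}4\big(Z^2+(2+4\delta)Z+1\big)=-\frac{m^2}{4\rho}(Z+\rho)(1+\rho Z)\,.
\]
In the first case of \eqref{cases}, we have $Z+\rho=Z\,\overline{(1+\rho Z)}$, $-m^2Z=|m|^2$, and $b_\rho(1)=1$. In the second case, $Z=|Z|$ and $-m^2=|m|^2$. Either way, we obtain \eqref{factor}.

For (2), we compute
\[
|1+\rho r|^2\,b_\rho(r)=(1-r^2)\rho+\big(r(1+|\rho|^2)+2r^2\Re\rho\big)\,.
\]
This is a nonzero combination of $\rho$ and $1$ with nonnegative coefficients. Thus $\arg b_\rho(r)$ lies between $0$ and $\vartheta$, and the argument of $e^{-i\vartheta}b_\rho(r)^2$ lies in $[-|\vartheta|,|\vartheta|]$.
\end{proof}

\begin{remark}
Factorization of a symbol relative to a cone is known as wave factorization \cite{vasilev}. The principle that a general Wiener--Hopf operator may be inverted by making it positive with a factor that preserves the subspace goes back to Devinatz and Shinbrot \cite{DS}. Here the domain is not a cone, but it is preserved by translations in one. The factorization \eqref{factor} is accordingly incomplete, and the point is that the leftover factor $b_\rho$ stays in a sector.
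\end{remark}

\subsection{Continuation in the amplitude}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
We work with complex-valued functions. Let $\mc H=\mc H_g$ for the constant $g=\min f-2$, so that $\mc H_f$ is a closed subspace of $\mc H$. For $\e\in\mc D$, define
\[
\delta=\e^2\,,\qquad\rho=\big(\sqrt{1+\e^2}-\e\big)^2\,,\qquad\varphi_\delta=(1+\delta f'^2)^{-1/2}\,(y-f)\,\chi(|y-f|)\,.
\]
Since $\Re(1+\delta)>\frac12$ and $\Re(1+\delta f'^2)>\frac12$, both $\rho\in\mathbb C\setminus\{0\}$ and $\varphi_\delta\in\mc H$ are holomorphic in $\e\in\mc D$. Furthermore, $\rho+\rho^{-1}=2+4\delta$, so that
\begin{equation}\label{Rerho}
(1+|\rho|^{-2})\Re\rho=2+4\Re\delta>0\,.
\end{equation}
Let $T_\rho=(1+\rho Z)^2$. By Lemma \ref{lem:support}, this is a bounded operator on $\mc H$ which maps $\mc H_f$ into itself. For $u,w\in\mc H$, we define the sesquilinear form
\[
\mc B_\rho(u,w)=\sum_{\xi\in\mathbb Z}\int_\R\bigg(\frac{|m|^2}{\xi^2+\eta^2}\,b_\rho(|Z|)\bigg)^2\,\widehat{\Delta u}\;\overline{\widehat{\Delta w}}\,d\eta\,,
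\]
and consider the problem
\begin{equation}\label{newproblem}
\Phi\in T_\rho\varphi_\delta+\mc H_f\,,\qquad\mc B_\rho(\Phi,w)=0\quad\text{for all }w\in\mc H_f\,.
\end{equation}

By \eqref{msize}, \eqref{sector}, and \eqref{Rerho}, the form $e^{-i\vartheta}\mc B_\rho$ is bounded and coercive for each $\e\in\mc D$. The Lax--Milgram lemma gives a unique solution $\Phi$ of \eqref{newproblem}. Both $\mc B_\rho$ and $T_\rho\varphi_\delta$ depend holomorphically on $\e$, and so does the inverse of a holomorphic family of invertible operators. Hence $\Phi\in\mc H$ is holomorphic on $\mc D$, as is
\[
\widetilde S_f(\e)=\overline\Phi(y_1+1)-\overline\Phi(y_1)\,,\qquad y_1=\max f\,.
\]

We next show that $\widetilde S_f(\e)=S[\e f]$ for $\e>0$. In this case $0<\rho<1$. Let $\psi$ solve \eqref{sheet} with $h=\e f$, set $\Psi(x,y)=\e^{-1}\psi(x,\e y)$ on $\Omega_f$, and extend $\Psi$ by $\varphi_\delta$ below $\Gamma_f$. On $\Gamma_f$ we have $\Psi=0$ and $\Psi_y=(1+\delta f'^2)^{-1/2}$, so $\Psi\in\varphi_\delta+\mc H_f$. By \eqref{weak}, Plancherel's theorem, and \eqref{factor}, each $v\in\mc H_f$ satisfies
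\[
0=\int_{\T\times\R}(\delta\Psi_{xx}+\Psi_{yy})\,\overline{(\delta v_{xx}+v_{yy})}=\frac1{16\rho^2}\,\mc B_\rho(T_\rho\Psi,T_\rho v)\,.
\]
Since $\rho<1$, Lemma \ref{lem:support} and a Neumann series show that $T_\rho$ maps $\mc H_f$ \emph{onto} itself. Thus $T_\rho\Psi$ solves \eqref{newproblem} and equals $\Phi$. As $T_\rho$ does not change the mean in $x$, we have $\overline\Phi=\overline\Psi$. Above $y_1$, this function is affine with slope $S[\e f]$, as claimed.

Applying the same argument to $-f$ gives $\widetilde S_{-f}(-\e)=S[\e f]$ for $\e<0$. By Lemma \ref{lem:small}, the functions $\widetilde S_f(\e)$ and $\widetilde S_{-f}(-\e)$ agree near $\e=0$, and hence on the connected set $\mc D$. Thus $\widetilde S_f$ extends $S[\e f]$ from the whole real line. Since $Q[\e f]=\frac1{2\pi}\int_\T(1+\delta f'^2)^{1/2}dx$ is also holomorphic on $\mc D$, the first part of the theorem follows.

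Now let $f$ be balanced. Then $U[\e f]$ is even in $\e$ and vanishes at $\e=0$, so it is a holomorphic function of $\delta$ on $\Re\delta>-\frac12$. The map $z\mapsto\delta=az/(1-z)$ takes the unit disc onto the half-plane $\Re\delta>-a/2$. For $a\le1$, it follows that $U$ is holomorphic in $|z|<1$. Its power series in $z$ is \eqref{euler}, and each real $\e$ corresponds to $z=\e^2/(\e^2+a)\in[0,1)$.

Finally, let $a<1$ and $\Re\delta>-a/2$. Changing the sign of $\e$ replaces $\rho$ by $\rho^{-1}$, so we may assume that $|\rho|\le1$. Then
\[
\tfrac12|\rho|\le|b_\rho(r)|\le1\,,\qquad\cos\vartheta=\frac{2+4\Re\delta}{|\rho|+|\rho|^{-1}}\ge(1-a)|\rho|\,,\qquad|\rho|^{-1}\le3+4|\delta|\,.
\]
The Lax--Milgram estimate therefore gives $\norm{\Phi}_{\mc H}\le C|\rho|^{-3}\norm{\varphi_\delta}_{\mc H}\le C(1+|\delta|)^5$. Hence $|U|\le C(1+|\delta|)^6\le C(1-|z|)^{-6}$, and Cauchy's estimate on the circle $|z|=k/(k+1)$ yields $|d_k|\le Ck^6$.
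\end{proof}

\section{Deep grooves and large amplitude swimming}\label{sec:large}
At large amplitude, the solution of \eqref{sheet} has a strong shear along the entire depth of each groove. We avoid estimating it by passing to an auxiliary flow which decays inside the grooves. From now on, functions are real-valued unless they depend on the variable $p$.

\subsection{The auxiliary shear flow}
In this subsection the period of $h$ is an arbitrary $L>0$, and we write $\Gamma=\Gamma_h$, $\Omega=\Omega_h$. Let $\psi^*$ be the stream function of unit shear flow over the wall $\Gamma$ at rest:
\begin{equation}\label{shear}
\Delta^2\psi^*=0\ \text{ in }\Omega\,,\qquad\psi^*=0\,,\ \ \nabla\psi^*=0\ \text{ on }\Gamma\,,\qquad\nabla^2\big(\psi^*-\tfrac12y^2\big)\in L^2(\Omega)\,.
\end{equation}
We extend $\psi^*$ by zero below $\Gamma$ and set $\omega=\Delta\psi^*$. By separation of variables, $\psi^*-\frac12y^2$ is affine in $y$ up to terms which decay exponentially as $y\to\infty$. In particular, integration by parts shows that \eqref{shear} has at most one solution.

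We will use three lemmas. The first is a form of the reciprocal theorem for swimmers \cite{SS}; see \cite{elfring} for its use with the sheet.

\begin{lemma}[Reciprocal formula]\label{lem:recip}
For any lift $\varphi$, we have
\begin{equation}\label{recip}
L\,S[h]=\int_\Gamma\omega\,ds=-\int_\Omega\omega\,\Delta\varphi\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi$ and $\psi^*$ are biharmonic, the integral of
\[
\psi\,\p_\nu\omega-\omega\,\p_\nu\psi+\Delta\psi\,\p_\nu\psi^*-\psi^*\p_\nu\Delta\psi
\]
over the boundary of $\Omega\cap\{y<Y\}$ vanishes, where $\nu$ is the outward normal. The contribution of $\Gamma$, where $\nu=-\be_{\rm n}$, is $\int_\Gamma\omega\,ds$. The contribution of $\{y=Y\}$ tends to $-LS$ as $Y\to\infty$. The second equality in \eqref{recip} is Green's formula for $\varphi$ and the harmonic function $\omega$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
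Let $\psi^\circ\in H^2_{\rm loc}$ be biharmonic in $\Omega$, with $\nabla^2(\psi^\circ-\frac12y^2)\in L^2(\Omega)$. Let $\widetilde\psi\in H^2_{\rm loc}$ vanish below $\Gamma$ and agree with $\psi^\circ$ for large $y$. Then
\[
\norm{\omega-\Delta\psi^\circ}_{L^2(\Omega)}^2+\big\|\nabla^2(\psi^*-\widetilde\psi)\big\|_{L^2}^2=\big\|\Delta(\widetilde\psi-\psi^\circ)\big\|_{L^2(\Omega)}^2\,.
\]
\end{lemma}

\begin{proof}
Let $v\in\mc H_h$ minimize $\|\Delta(\widetilde\psi-\psi^\circ+v)\|_{L^2(\Omega)}$. Then $\widetilde\psi+v$ solves \eqref{shear}, and so it equals $\psi^*$. (This also proves that $\psi^*$ exists.) The identity is Pythagoras' theorem, combined with $\norm{\Delta v}_{L^2}=\norm{\nabla^2v}_{L^2}$.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $0\le\zeta\le1$ be a smooth function which vanishes for large $y$, with $|\nabla^j\zeta|\le C_0\mu^{-j}$ for $j=1,2$. Then
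\[
\int_{\{\zeta=1\}}|\nabla^2\psi^*|^2\le C\int_{{\rm supp}\nabla\zeta}\Big(\mu^{-2}|\nabla\psi^*|^2+\mu^{-4}|\psi^*|^2\Big)\,,
\]
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Integration by parts gives $\int\nabla^2\psi^*:\nabla^2(\zeta^4\psi^*)=0$. Expand the derivatives and apply Young's inequality.
\end{proof}

\subsection{Shear flow over blades}
The quantity $S$ is unchanged by dilations. For the rest of Section \ref{sec:large}, we shrink all lengths by a factor of $\pi$, so that the period is $L=2$. Seen from the crest, the region below the sheet converges as $\e\to\infty$ to the blade $\Sigma=\{x=0,\ y\le0\}$.

The shear flow over a row of blades may be found by the Wiener--Hopf method \cite{hocking,LMP,noble}. We include the construction because we need estimates for this flow, as well as the integral of its vorticity along $\Sigma$. We write $D(p)=\sin p\cos p+p$ and begin with the factorization of the kernel \eqref{kernel}, which is proved in Appendix \ref{app}.

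\begin{lemma}[Wiener--Hopf factor]\label{lem:WH}
There exists $0<c_0<1$ such that $K_+$ extends holomorphically to a neighborhood of the half-plane $\Re p\ge-c_0$, in which $|K_+(p)|$ is comparable to $(1+|p|)^{-1/2}$. In the strip $|\Re p|\le c_0$, the function $D$ vanishes only at $p=0$, and
\begin{equation}\label{WH}
K_+(p)K_+(-p)=\frac{2\sin^2p}{p\,D(p)}\,.
\end{equation}
Furthermore, $K_+(0)=1$ and $K_+'(0)=\frac1\pi\int_0^\infty k^{-2}\log K(k)\,dk$.
\end{lemma}

\begin{lemma}[Blade flow]\label{lem:blade}
There exists $\psi^\infty\in C^1\cap H^2_{\rm loc}$, $2$-periodic and even in $x$, which is biharmonic off $\Sigma$, vanishes on $\Sigma$ along with its gradient, and satisfies $\nabla^2(\psi^\infty-\frac12y^2)\in L^2(\{y>1\})$. Moreover, with $\omega^\infty=\Delta\psi^\infty$ and $r=\min\{1,\sqrt{x^2+y^2}\}$, we have
\begin{align}
\int_\R e^{-2c_0y}|\nabla^2\psi^\infty(x,y)|^2\,dy&\le C\log(2/|x|)\,,&&0<|x|\le1\,,\label{bladeL2}\\
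|\omega^\infty|+r|\nabla\omega^\infty|&\le Ce^{c_0y}\,r^{-1/2}\log(2/r)\,,&&|x|\le1\,,\ y\le1\,,\ (x,y)\notin\Sigma\,,\label{bladept}\\
\int_{-\infty}^0\omega^\infty(0^\pm,y)\,dy&=-\Lambda\,.\label{bladeint}
\end{align}
\end{lemma}

\begin{proof}
For $0\le x\le2$, define
\[
G(x,p)=\frac{\sin p\,\cos\big(p(1-x)\big)+p\cos(px)-px\,\sin p\,\sin\big(p(1-x)\big)}{D(p)}\,.
\]
Direct calculation gives $G(2-x,p)=G(x,p)$, $G(0,p)=1$, $G_x(0,p)=0$, and
\begin{equation}\label{Geq}
(\p_x^2+p^2)G=\frac{2p^2\sin p\,\cos\big(p(1-x)\big)}{D(p)}\,.
\end{equation}
In particular, the $2$-periodic extension of $G$ is even and $C^2$ in $x$. We also have $G=1+O(p^4)$ as $p\to0$. Since $|D(p)|$ is comparable to $e^{2|\Im p|}$ for large $p$ in the strip $|\Re p|\le c_0$, in this strip we have
\begin{equation}\label{Gbound}
|\p_x^jG(x,p)|\le C(1+|p|)^je^{-|p|x/2}\,,\qquad0\le x\le1\,,\quad j=0,1,2\,.
\end{equation}
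We set
\begin{equation}\label{psiinf}
\psi^\infty(x,y)=\frac1{2\pi i}\int_{\Re p=c_0}\frac{G(x,p)}{p^3K_+(p)}\,e^{py}\,dp\,.
\end{equation}
By \eqref{Gbound} and Lemma \ref{lem:WH}, we have $\psi^\infty\in C^1$. By Plancherel's theorem, the left hand side of \eqref{bladeL2} is at most $C\int_\R(1+|k|)^{-1}e^{-|kx|}dk$. This proves \eqref{bladeL2} and shows that $\psi^\infty\in H^2_{\rm loc}$.

Moving the contour in \eqref{psiinf} to $\Re p=-c_0$ picks up a residue at $p=0$, equal to $\frac12y^2$ plus an affine function of $y$. The remaining integral satisfies \eqref{bladeL2} with the weight $e^{2c_0y}$, which gives the stated behavior for $y>1$. If $x=0$ and $y\le0$, closing the contour to the right gives $\psi^\infty=0$. Since also $\psi^\infty_x(0,y)=0$, the boundary conditions on $\Sigma$ hold.

Next, by \eqref{Geq} and \eqref{WH}, for $0<x<2$ we have
\begin{equation}\label{omegainf}
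\omega^\infty(x,y)=\frac1{2\pi i}\int_{\Re p=c_0}K_+(-p)\,\frac{\cos\big(p(1-x)\big)}{\sin p}\,e^{py}\,dp\,,
\end{equation}
which is harmonic. Differentiating the periodic extension, we see that $\Delta\omega^\infty$ is the product of a Dirac mass at $x=0$ and the distribution in $y$ with two-sided Laplace transform $2pK_+(-p)$. This transform is holomorphic and of polynomial growth in $\Re p\le c_0$, so the distribution is supported in $y\le0$. Hence $\psi^\infty$ is biharmonic off $\Sigma$.

To show \eqref{bladept}, consider the disc $B$ of radius $r/2$ about $(x,y)$. It does not contain the tip of $\Sigma$, so $B\cap\Sigma$ is empty or is a chord of $B$. The interior and flat boundary estimates for the biharmonic Dirichlet problem \cite{ADN}, after rescaling, give
\[
|\omega^\infty(x,y)|+r|\nabla\omega^\infty(x,y)|\le Cr^{-1}\norm{\nabla^2\psi^\infty}_{L^2(B)}\,.
\]
Integrating \eqref{bladeL2} in $x$ bounds the square of this norm by $Ce^{2c_0y}\,r\log(2/r)$, which yields \eqref{bladept}.

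Finally, we integrate \eqref{omegainf} over $y<0$ and let $x\to0^+$. Using \eqref{bladept} to pass to the limit on the left, and the $O(|p|^{-3/2})$ decay of the integrand on the right, we obtain
\[
\int_{-\infty}^0\omega^\infty(0^+,y)\,dy=\frac1{2\pi i}\int_{\Re p=c_0}K_+(-p)\,\frac{\cot p}p\,dp\,.
\]
We close the contour to the left along the circles $|p|=(n+\frac12)\pi$, on which the integrand is again $O(|p|^{-3/2})$. The residue at $p=0$ is $-K_+'(0)$, and the residue at $p=-n\pi$ is $-K_+(n\pi)/(n\pi)$. By \eqref{Lambda}, the residues sum to $-\Lambda$.
\end{proof}

\subsection{Swimming speed}
It remains to compare the sheet with the blade. The crest of the sheet has curvature of order $\e$, so the main issue is to find a lift whose energy grows slowly enough.

\begin{proof}[Proof of Theorem \ref{thm:large}]
The bounds on $\Lambda$ are shown in Appendix \ref{app}. Since $Q[\e f]=\frac\e{2\pi}\int_\T|f'|\,dx+O(1)$, the estimate \eqref{Ulimit} follows from \eqref{Slimit}. Below, constants may depend on $f$ but not on $\e$, which is taken large.

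After the dilation and a translation, the profile $h$ is $2$-periodic and satisfies
\[
h(0)=0\,,\qquad h(x)\le-c\,\e x^2\ \text{ for }|x|\le1\,,\qquad h''(x)<0\ \text{ for }|x|\le c\,,\qquad\norm{h}_{C^3}\le C\e\,.
\]
In particular, $\Omega$ does not meet $\Sigma$. Let $R=A\log\e$, where the large constant $A$ is chosen in Step 2, and let $\ell=C_1(R/\e)^{1/2}$. We take $C_1$ large enough that $h(x)<-R-4$ for $\ell\le|x|\le1$. Note that $h$ is concave on $|x|\le\ell$. We will use the cutoff
\[
\beta(y)=1-\chi(y+R+3)\,,
\]
which vanishes for $y\le-R-2$ and equals $1$ for $y\ge-R-1$.

\emph{Step 1: Approximation by the blade flow.}
The function
\[
\widetilde\psi=\beta(y)\big(1-\chi(|x|/\ell)\,\chi(y/\ell)\big)\,\psi^\infty\,,\qquad|x|\le1\,,
\]
vanishes below $\Gamma$ and equals $\psi^\infty$ for large $y$. The half-strip $\Pi=\{|x|\le2\ell,\ y\le2\ell\}$ is a union of squares of side $4\ell$. Each of these contains a segment of $\Sigma$ of length at least $2\ell$, on which $\psi^\infty$ and $\nabla\psi^\infty$ vanish. Poincar\'e's inequality on these squares, and on horizontal circles for $y\le-R-1$, controls the terms in which derivatives fall on the cutoffs. Using \eqref{bladeL2}, we obtain
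\[
\big\|\nabla^2(\widetilde\psi-\psi^\infty)\big\|_{L^2}\le C\norm{\nabla^2\psi^\infty}_{L^2(\Pi)}+C\norm{\nabla^2\psi^\infty}_{L^2(\{y<-R\})}\le C(\ell\log\e)^{1/2}\,,
\]
provided that $A\ge3/c_0$. By Lemma \ref{lem:compare} with $\psi^\circ=\psi^\infty$, it follows that
\begin{equation}\label{approx}
\norm{\omega-\omega^\infty}_{L^2(\Omega)}+\big\|\nabla^2(\psi^*-\psi^\infty)\big\|_{L^2}\le C(\ell\log\e)^{1/2}\,.
\end{equation}

\emph{Step 2: Decay in the groove.}
We use the classical Saint-Venant argument \cite{toupin}. For $\tau\ge0$, let $E(\tau)=\int_{\{y<-\tau\}}|\nabla^2\psi^*|^2$. By \eqref{approx} and \eqref{bladeL2}, we have $E(0)\le C$. Each horizontal circle at a height $y<0$ contains a point where $\psi^*$ and $\nabla\psi^*$ vanish. Lemma \ref{lem:cacc} with $\zeta=\chi(y+\tau+2)$ and Poincar\'e's inequality in $x$ therefore give
\[
E(\tau+1)\le C\big(E(\tau)-E(\tau+1)\big)\,,
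\]
with an absolute constant. Thus $E(\tau)\le Ce^{-c\tau}$ for an absolute $c>0$. Using \eqref{bladeL2} as well, we may fix $A\ge3/c_0$ so that
\begin{equation}\label{deep}
\norm{\omega-\omega^\infty}_{L^2(\Omega\cap\{y<-R\})}\le C\e^{-3}\,.
\end{equation}

\emph{Step 3: The lift.}
Let $d$ be the distance to the convex set $\{|x|\le\ell,\ y\le h(x)\}$. With $\varphi_0$ as in \eqref{lift0}, define
\[
\varphi_1=\beta\,d\,\chi(4d)\,,\qquad\varphi_2=(1-\beta)\,\varphi_0\,.
\]
Each point of $\overline\Omega$ in the support of $\varphi_1$ has its nearest point in the convex set at a height above $-R-3$, and hence on the smooth arc $\Gamma\cap\{|x|<\ell\}$. Thus $\varphi=\varphi_1+\varphi_2$ is a lift.

Let $0<\kappa(s)\le C\e$ be the curvature of this arc. In the normal coordinates $(s,d)$, we have $\Delta d=\kappa/(1+\kappa d)$, and the area element is $(1+\kappa d)\,ds\,dd$. Since the total curvature of the arc is less than $\pi$, and the support of $\varphi_1$ has area at most $CR$,
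\[
\norm{\Delta\varphi_1}_{L^2(\Omega)}^2\le CR+C\int\kappa\log(1+\kappa)\,ds\le C\log\e\,.
\]
The function $\varphi_2$ is supported in $\{y<-R\}$, and \eqref{lift0} gives $\norm{\Delta\varphi_2}_{L^2(\Omega)}\le C\e^2$. Combining these bounds with \eqref{approx} and \eqref{deep}, we obtain
\[
\bigg|\int_\Omega(\omega-\omega^\infty)\,\Delta\varphi\bigg|\le C\ell^{1/2}\log\e\,.
\]
Green's formula gives $-\int_\Omega\omega^\infty\Delta\varphi=\int_\Gamma\omega^\infty\,ds$. Indeed, we may excise a small disc about the tip of $\Sigma$, and by \eqref{bladept} the extra boundary terms vanish in the limit. By Lemma \ref{lem:recip}, we conclude that
\begin{equation}\label{almost}
2S[h]=\int_\Gamma\omega^\infty\,ds+O\big(\ell^{1/2}\log\e\big)\,.
\end{equation}

\emph{Step 4: The boundary integral.}
By \eqref{bladept}, the parts of $\Gamma$ and of $\Sigma$ which lie below $y=-R$ contribute at most $C\e\,e^{-c_0R}\le C\e^{-2}$ to \eqref{almost} and \eqref{bladeint}. The rest of $\Gamma$ consists of two monotone arcs $x=x_\pm(y)$, $-R\le y\le0$, with $0\le\pm x_\pm\le\ell$. Along these arcs, $0\le ds-|dy|\le|dx|$.

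Let $q(r)=r^{-1/2}\log(2/r)$, which is decreasing on $(0,1]$. By \eqref{bladept}, replacing $ds$ with $|dy|$ costs at most $C\int_0^\ell q$. To replace $x_\pm(y)$ with $0^\pm$, we use the bound on $\omega^\infty$ for $|y|\le\ell$ and the bound on $\nabla\omega^\infty$ for $|y|>\ell$:
\[
\int_{-R}^0\big|\omega^\infty(x_\pm(y),y)-\omega^\infty(0^\pm,y)\big|\,dy\le C\int_0^\ell q(r)\,dr+C\ell\bigg(1+\int_\ell^1\frac{q(r)}r\,dr\bigg)\,.
\]
All of these errors are $O(\ell^{1/2}\log\e)$. By \eqref{bladeint} and \eqref{almost}, we arrive at
\[
S[h]=-\Lambda+O\big(\ell^{1/2}\log\e\big)\,.
\]
Since $\ell=C(\e^{-1}\log\e)^{1/2}$, this proves \eqref{Slimit}.
\end{proof}

\section{Reversal and observations}\label{sec:reverse}

\subsection{A packet of folds}
We return to the period $2\pi$. The mechanism behind Theorem \ref{thm:reverse} is that of a ruck in a carpet, which transports its excess length in the direction that it travels. We must check that a small packet of folds can store a great length of sheet while barely disturbing the fluid outside of it.

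\begin{proof}[Proof of Theorem \ref{thm:reverse}]
For large $N$, let
\[
b=N^{-7/8}\,,\qquad\lambda=b/N\,,\qquad\mu=bN^{-1/2}\,,\qquad\mc Q=[-b,b]^2\,,\qquad\mc Q'=[-b+\mu,b-\mu]^2\,.
\]
We build a curve, symmetric about the origin, which follows the axis $y=0$ outside of $\mc Q$. Inside $\mc Q$, it consists of vertical strands at spacing $\lambda$ which fill the square up to a margin of order $\lambda$. Neighboring strands are joined, alternately at the top and bottom, by copies of a fixed smooth U-turn of size $\lambda$. The first and last strands have half the length of the others, and join the axis through a fixed smooth bend of size $\lambda$.

An arbitrarily small smooth perturbation, which tilts the strands, makes this curve the graph $\Gamma$ of a smooth odd function $h_N$. With constants independent of $N$, we then have:
\begin{enumerate}
\item[(i)] $\max|h_N|\le b$, and the length of $\Gamma\cap\mc Q$ is at least $Nb=N^{1/8}$.
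\item[(ii)] The distance $d$ to $\Gamma$ is smooth on $\overline\Omega\cap\{d\le2c\lambda\}$, where $|\nabla^2d|\le C/\lambda$.
\item[(iii)] Every square of side $C\lambda$ in $\mc Q$ contains a straight piece of $\Gamma$ of length $\lambda$.
\end{enumerate}
By (i), $Q[h_N]\to\infty$. In view of \eqref{speed}, it suffices to show that $S[h_N]\to1$.

We apply Lemma \ref{lem:compare} with $\psi^\circ=\frac12y^2$ and
\[
\widetilde\psi=\tfrac12\max\{y,0\}^2\,\Big(1-\chi\big(\sqrt{x^2+y^2}/2b\big)\Big)\,,\qquad|x|\le\pi\,.
\]
On $\Omega$, the function $\Delta(\widetilde\psi-\psi^\circ)$ is bounded and is supported in a disc of radius $4b$. Since $\widetilde\psi=0$ on $\mc Q$, we obtain
\begin{equation}\label{fold1}
\norm{\omega-1}_{L^2(\Omega)}+\norm{\nabla^2\psi^*}_{L^2(\mc Q)}\le Cb\,.
\end{equation}
By (iii) and Poincar\'e's inequality on squares of side $C\lambda$,
\[
\lambda^{-2}\norm{\psi^*}_{L^2(\mc Q)}+\lambda^{-1}\norm{\nabla\psi^*}_{L^2(\mc Q)}\le Cb\,.
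\]
Lemma \ref{lem:cacc}, with a cutoff supported in $\mc Q$ and equal to $1$ on $\mc Q'$, then gives
\begin{equation}\label{fold2}
\norm{\omega}_{L^2(\mc Q')}\le Cb\,\lambda/\mu=CbN^{-1/2}\,.
\end{equation}

We use the lift $\varphi=\varphi_1+\varphi_2$, where
\[
\varphi_1=\chi(|x|/2b)\;d\;\chi(d/c\lambda)\,,\qquad\varphi_2=\big(1-\chi(|x|/2b)\big)\,y\,\chi(y/b)\,.
\]
We have $-\int_\Omega\Delta\varphi_2=2\pi+O(b)$ and $\norm{\Delta\varphi_2}_{L^2(\Omega)}\le Cb^{-1/2}$. Hence, by \eqref{fold1},
\[
-\int_\Omega\omega\,\Delta\varphi_2=2\pi+O(b^{1/2})\,.
\]
By (ii), $|\Delta\varphi_1|\le C/\lambda$. The support of $\varphi_1$ has area at most $Cb^2$, so the $L^2$ norm of $\omega$ on this support is at most $Cb$, by \eqref{fold1}. The part of the support which lies outside of $\mc Q'$ has area at most $Cb\mu$. Using \eqref{fold2} inside $\mc Q'$, we find
\[
\bigg|\int_\Omega\omega\,\Delta\varphi_1\bigg|\le Cb\,\frac{(b\mu)^{1/2}}\lambda+CbN^{-1/2}\,\frac b\lambda\le CbN^{3/4}=CN^{-1/8}\,.
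\]
By Lemma \ref{lem:recip}, it follows that $S[h_N]=1+O(N^{-1/8})$.

In particular, $U[h_N]\to-\infty$. For each smooth $h$, the function $\e\mapsto U[\e h]$ is continuous by Theorem \ref{thm:sum}, and it vanishes at $\e=0$. Thus the odd waveforms $\e h_N$, $0\le\e\le1$, attain every speed $U\le0$. By Corollary \ref{cor}, the odd waveforms $\e\sin x$ attain every speed $U\ge0$.
\end{proof}

\subsection{Observations}
\begin{enumerate}
\item By \eqref{recip}, the speed of any sheet is governed by the wall shear stress of the auxiliary flow \eqref{shear}. A nearly flat wall has $S\approx1$. For deep grooves with sharp crests, \eqref{bladeint} shows that the stress is reversed on balance. In the frame of the wave, the distant fluid then moves opposite to the material of the sheet, and this is what allows $U>1$.

\item By Corollary \ref{cor}, the function $U[\e\sin x]$ is unbounded, so the radius of convergence of \eqref{euler} in the Euler variable is exactly $1$. This is the value suggested by the ratio plot in \cite{SEL}. The corollary also shows that no Pad\'e approximant in $\e^2$ has bounded relative error as $\e\to\infty$.

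\item Replacing $K(k)$ in \eqref{Lambda} by the close approximation $(1+k^4/16)^{-1/4}$ suggests that $\Lambda\approx0.42$, and hence that $U[\e\sin x]\approx0.27\,\e$ for very large $\e$. These two figures are heuristic and are not used in any proof.

\item We do not claim that the half-plane in Theorem \ref{thm:sum} or the remainder in Theorem \ref{thm:large} is optimal. Proving the existence of the pole observed in \cite{SEL}, and finding the first amplitude at which Taylor's sheet reaches its wave speed, remain open.
\end{enumerate}

\appendix
\section{The Wiener--Hopf factor and the constant $\Lambda$}\label{app}

We will use two elementary instances of the formula \eqref{kernel}. If $K(k)$ is replaced by $(1+k^2/4)^{-1/2}$, then $K_+(p)$ becomes $(1+p/2)^{-1/2}$. If $K(k)$ is replaced by $2/k$, then $K_+(p)$ becomes $(2/p)^{1/2}$.

\begin{proof}[Proof of Lemma \ref{lem:WH}]
The function $K$ is even and positive on $\R$, is holomorphic near $\R$, and has $K(0)=1$. In a horizontal strip, $K(k)=\frac2k\big(1+O(|k|e^{-2\Re k})\big)$ as $\Re k\to\infty$. Hence, for small $c_0>0$, the function
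\[
\gamma(k)=\log\Big(K(k)\,(1+k^2/4)^{1/2}\Big)
\]
is even, holomorphic, and $O\big((1+|k|)^{-2}\big)$ in a neighborhood of the strip $|\Im k|\le2c_0$. We may also assume that $\sinh k\cosh k+k$ vanishes there only at $k=0$. For $\Re p>0$, we have
\[
K_+(p)=(1+p/2)^{-1/2}\exp\bigg(\frac1{2\pi}\int_\R\frac{\gamma(k)}{p-ik}\,dk\bigg)\,.
\]
Moving the contour to $\Im k=2c_0$ shows that the exponent extends to a bounded holomorphic function on $\Re p>-\frac32c_0$. For $|\Re p|\le c_0$, the exponents at $p$ and $-p$ sum to $\gamma(ip)$, by Cauchy's formula and the evenness of $\gamma$. Thus $K_+(p)K_+(-p)=K(ip)$, which is \eqref{WH}, and $K_+(0)=1$. The formula for $K_+'(0)$ follows by letting $p\to0^+$ in the expression \eqref{kernel} for $p^{-1}\log K_+(p)$.
\end{proof}

To bound $\Lambda$, we first show that
\begin{equation}\label{Kbounds}
(1+k^2/4)^{-1/2}\le K(k)\le\min\{1,2/k\}\,,\qquad k>0\,.
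\end{equation}
Let $u=k\coth k$ and $v=k/\sinh k\le1$. Then $2/K=u+v^2$ and $u^2=k^2+v^2$. The bound $K\le2/k$ follows from $u\ge k$. The bound $K\le1$ follows from
\[
k\sinh k\cosh k+k^2-2\sinh^2k=\sum_{j\ge3}\Big(\frac j2-1\Big)\frac{(2k)^{2j}}{(2j)!}\ge0\,.
\]
For the lower bound, we use Lazarevi\'c's inequality $\cosh k\le(\sinh k/k)^3$, which may be checked by comparing Taylor coefficients. It says that $uv^2\le1$, and therefore
\[
(2/K)^2=k^2+v^2+2uv^2+v^4\le k^2+4\,.
\]

Inserting \eqref{Kbounds} into \eqref{kernel}, for $p>0$ we obtain
\[
(1+p/2)^{-1/2}\le K_+(p)\le(2/p)^{1/2}\,,\qquad-\frac14\le\frac1\pi\int_0^\infty\frac{\log K(k)}{k^2}\,dk\le-\frac1{2\pi}\,.
\]
The upper bounds give
\[
\Lambda\le\frac{\sqrt2}{\pi^{3/2}}\sum_{n=1}^\infty n^{-3/2}-\frac1{2\pi}<0.664-0.159<0.51\,.
\]
For the lower bound, the function $g(x)=(\pi x)^{-1}(1+\pi x/2)^{-1/2}$ is convex, so the trapezoidal rule gives $\sum_{n\ge1}g(n)\ge\frac12g(1)+\int_1^\infty g$. With $\alpha=(1+\pi/2)^{1/2}=1.6033\ldots$, we conclude that
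\[
\Lambda\ge\frac1{2\pi\alpha}+\frac1\pi\log\frac{\alpha+1}{\alpha-1}-\frac14>0.099+0.465-0.25>0.31\,.
\]

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I. \emph{Comm. Pure Appl. Math.}, 12:623--727, 1959.

\bibitem{blake} J.~R. Blake. Infinite models for ciliary propulsion. \emph{J. Fluid Mech.}, 49:209--222, 1971.

\bibitem{BR} O.~P. Bruno and F.~Reitich. Solution of a boundary value problem for the Helmholtz equation via variation of the boundary into the complex domain. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 122:317--340, 1992.

\bibitem{childress} S.~Childress. \emph{Mechanics of Swimming and Flying}. Cambridge University Press, 1981.

\bibitem{DS} A.~Devinatz and M.~Shinbrot. General Wiener--Hopf operators. \emph{Trans. Amer. Math. Soc.}, 145:467--494, 1969.

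\bibitem{drummond} J.~E. Drummond. Propulsion by oscillating sheets and tubes in a viscous fluid. \emph{J. Fluid Mech.}, 25:787--793, 1966.

\bibitem{elfring} G.~J. Elfring. A note on the reciprocal theorem for the swimming of simple bodies. \emph{Phys. Fluids}, 27:023101, 2015.

\bibitem{GVG} D.~G\'erard-Varet and L.~Giraldi. Rough wall effect on micro-swimmers. arXiv:1309.7819, 2013.

\bibitem{GH} J.~Gray and G.~J. Hancock. The propulsion of sea-urchin spermatozoa. \emph{J. Exp. Biol.}, 32:802--814, 1955.

\bibitem{hocking} L.~M. Hocking. A moving fluid interface on a rough surface. \emph{J. Fluid Mech.}, 76:801--817, 1976.

\bibitem{katz} D.~F. Katz. On the propulsion of micro-organisms near solid boundaries. \emph{J. Fluid Mech.}, 64:33--49, 1974.

\bibitem{laugapowers} E.~Lauga and T.~R. Powers. The hydrodynamics of swimming microorganisms. \emph{Rep. Prog. Phys.}, 72:096601, 2009.

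\bibitem{LMP} P.~Luchini, F.~Manzo, and A.~Pozzi. Resistance of a grooved surface to parallel flow and cross-flow. \emph{J. Fluid Mech.}, 228:87--109, 1991.

\bibitem{MJL} T.~D. Montenegro-Johnson and E.~Lauga. Optimal swimming of a sheet. \emph{Phys. Rev. E}, 89:060701, 2014.

\bibitem{NR} D.~P. Nicholls and F.~Reitich. Analytic continuation of Dirichlet--Neumann operators. \emph{Numer. Math.}, 94:107--146, 2003.

\bibitem{noble} B.~Noble. \emph{Methods Based on the Wiener--Hopf Technique}. Pergamon Press, 1958.

\bibitem{SEL} M.~Sauzade, G.~J. Elfring, and E.~Lauga. Taylor's swimming sheet: Analysis and improvement of the perturbation series. \emph{Physica D}, 240:1567--1573, 2011.

\bibitem{SS} H.~A. Stone and A.~D.~T. Samuel. Propulsion of microorganisms by surface distortions. \emph{Phys. Rev. Lett.}, 77:4102--4104, 1996.

\bibitem{taylor} G.~I. Taylor. Analysis of the swimming of microscopic organisms. \emph{Proc. Roy. Soc. London Ser. A}, 209:447--461, 1951.

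\bibitem{toupin} R.~A. Toupin. Saint-Venant's principle. \emph{Arch. Rational Mech. Anal.}, 18:83--96, 1965.

\bibitem{vandyke} M.~Van Dyke. Analysis and improvement of perturbation series. \emph{Quart. J. Mech. Appl. Math.}, 27:423--450, 1974.

\bibitem{vasilev} V.~B. Vasil'ev. \emph{Wave Factorization of Elliptic Symbols: Theory and Applications}. Kluwer, 2000.

\end{thebibliography}

\end{document}
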